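# Condensate fraction of molecular Bose-Einstein condensates beyond the composite-boson ansatz

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive upper bounds on the condensate fraction $f$ of the exact ground state of a homogeneous Fermi gas with on-site attraction. For every coupling that binds a molecule, the depletion $1-f$ of the dilute gas is at least of order $(k_Fa_s)^2$, where $a_s$ is the scattering length. The ansatz of independent composite bosons [Phys. Rev. A **95**, 023617 (2017)] and BCS mean-field theory give a depletion of order $(k_Fa_s)^3$. They therefore account for a vanishing part of the depletion in the molecular limit. A second bound, in terms of the energy alone, holds across the BEC-BCS crossover. In the zero-range limit at unitarity it reads $f\le1-0.0415\,\xi^{-3/2}$, where $\xi$ is the Bertsch parameter, and it implies $f\le0.91$. No form of the ground state is assumed.

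## I. Introduction

Fermionic atoms near a Feshbach resonance bind into molecules that can form a Bose-Einstein condensate (BEC) [1,2]. Even at zero temperature, only a fraction $f$ of the pairs condenses. Quantitative knowledge of $f$ comes mainly from Monte Carlo simulations [3,4]. In the molecular limit one expects Bogoliubov's law $1-f\simeq\frac83\sqrt{na_{dd}^3/\pi}$, where $n$ is the density of pairs and $a_{dd}\simeq0.6\,a_s$ [5]. This expectation rests on treating the molecules as elementary bosons.

Composite-boson (coboson) theory [6] keeps the fermionic constituents. It approximates the ground state by $|N\rangle\propto(\hat c^\dagger)^N|0\rangle$, where $\hat c^\dagger$ creates one molecule in its ground state. Bouvrie, Tichy and Roditi [7] evaluated this ansatz for trapped molecules and found agreement with simulations of the homogeneous gas at moderate $k_Fa_s$. They concluded that the entanglement of one molecule, through Pauli blocking, determines $f$. Later work identified shortcomings of the ansatz in one dimension [8].

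The rigorous upper bounds on $f$ known to us are kinematic. Yang's bound [9] has been refined in terms of the momentum distribution [10] and of the Schmidt coefficients of the pair [11]. Reuvers showed that, on the scale of condensation, every fermionic state has the pair correlations of a mixture of BCS states [12]. These results also hold for BCS states, whose molecular depletion is $O(n)$ [13], so they cannot detect a larger depletion. Bogoliubov's law was recently proved for elementary bosons with repulsive potentials [14], but those theorems do not cover fermion pairs.

Here we show that the exact ground state obeys $1-f\ge n^{2/3}/C$, so that Pauli blocking is not the leading cause of depletion. We also bound $f$ at unitarity. The method belongs to the tradition of sum-rule inequalities [15]. Its energy estimates start from the nonnegativity of the energy above the molecular threshold, which is known from the stability theorem of Ref. [16]. We need, and derive, a version with an explicit remainder.

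## II. Feshbach molecule model

We use the standard lattice model of a broad resonance,

$$H=\sum_{x,y\in\mathbb Z^3}\epsilon(x-y)\,(a_x^\dagger a_y+b_x^\dagger b_y)-U\sum_x\Delta_x^\dagger\Delta_x,\qquad\Delta_x=b_xa_x.\tag{1}$$

The lattice spacing plays the role of the interaction range. It is set to one, as is $\hbar^2/2m$, and $\epsilon_k=2\sum_i(1-\cos k_i)$. With $\int_k$ the normalized integral over the Brillouin zone,

$$\frac1U=\int_k\frac1{2\epsilon_k}-\frac1{8\pi a_s}.\tag{2}$$

Unitarity defines $U=U_c$, and a molecule exists for $U>U_c$. We write $\beta_x=U\Delta_x$ and $k_F=(6\pi^2n)^{1/3}$.

A *ground state* is a translation-invariant state of the infinite lattice with minimal energy per site among those with $2n$ atoms per site. Thermodynamic limits of balanced ground states in periodic boxes are of this kind. By convexity of the energy, a ground state minimizes a grand-canonical energy. It is a mixture of ergodic ground states, or pure phases, that share one chemical potential [17].

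In a pure phase the condensate fraction is

$$f=\frac1n\sum_w|\alpha(w)|^2,\qquad\alpha(w)=\langle b_wa_0\rangle.\tag{3}$$

For a mixture, $nf$ is the average over its pure phases. This is the usual measure of off-diagonal long-range order [3,9].

For operators we use the seminorm $\|O\|=\langle O^\dagger O\rangle^{1/2}$. Multiplying $O$ on the left by a bounded operator increases $\|O\|$ at most by the norm of that operator. We set $a(g)=\sum_xg(x)a_x$ and $a^\dagger(g)=\sum_xg(x)a_x^\dagger$, both of operator norm $\|g\|_2$, and likewise for $b$. The lattice distance is $|x|$, and $\mathbb 1_0$ is the indicator of the origin. Positive constants denoted by $C$ depend only on $U$.

## III. Schmidt decomposition and pair operator of a single molecule

Let $U>U_c$ and let $2\kappa^2$ be the binding energy. Regard $s=\epsilon+\kappa^2$ as a convolution operator and put $p_t=e^{-ts}\mathbb 1_0$. The molecular wavefunction is

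$$\psi=(2s)^{-1}\mathbb 1_0=\int_0^\infty p_{2t}\,dt,\qquad U\psi(0)=1.\tag{4}$$

It is positive and decays exponentially. We write $Z=\|\psi\|_2^2$ and $\psi_x=\psi(\cdot-x)$.

In a periodic box of volume $V$, the Schmidt coefficients are proportional to $\psi_k^2$. Their purity is $P\simeq\int_k\psi_k^4/(Z^2V)$. The condensate fraction of Ref. [7] is

$$f_{\rm cob}=\frac1N+\Big(1-\frac1N\Big)\frac{\chi_{N+1}}{\chi_N},$$

where $\chi_N$ is the coboson normalization factor. The inequality $\chi_{N+1}/\chi_N\ge1-NP$ [18] gives

$$1-f_{\rm cob}\le NP\longrightarrow\frac n{Z^2}\int_k\psi_k^4.\tag{5}$$

For $a_s\gg1$ the right side tends to $\pi na_s^3=(k_Fa_s)^3/6\pi$.

To go beyond the ansatz we introduce a local molecular field,

$$d_x=\sum_{z,w}G(z-x,w-x)\,b_wa_z,\qquad G(z,w)=\int_0^\infty p_t(z)p_t(w)\,dt.\tag{6}$$

The kernel $G$ is positive and symmetric, and all its moments are finite. It satisfies $\sum_xG(z-x,w-x)=\psi(w-z)$, so $\hat c=(ZV)^{-1/2}\sum_xd_x$.

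For real $g$ put $d(g)=\sum_xg(x)d_x$. The commutator of a pair operator with its adjoint is at most the squared norm of its wavefunction [19]. With Young's inequality this gives

$$\|d(g)^\dagger O\|\le\|d(g)O\|+C\|g\|_2\|O\|.\tag{7}$$

Let $H'=H+(\kappa^2-\mu/2)\hat N$, where $\hat N$ counts atoms. Thus $\mu$ is the molecular chemical potential measured from the bound state. The one-body part $s$ acts on $b(p_t)a(p_t)$ as $-\partial_t$. For the interaction we use

$$[b_wa_z,\Delta_y^\dagger]=\delta_{zy}\delta_{wy}-\delta_{zy}b_y^\dagger b_w-\delta_{wy}a_y^\dagger a_z.$$

The result is the exact equation of motion

$$[d_0,H']=\Delta_0-\sum_y\nu(y)\Delta_y-\mu d_0+J,\qquad J=\sum_{y,z}G(y,z)\,(a_y^\dagger a_z+b_y^\dagger b_z)\,\beta_y.\tag{8}$$

Here $\nu(y)=UG(y,y)$ is even and nonnegative, and $\sum_y\nu(y)=1$ by Eq. (4).

## IV. Bose-Einstein condensate of molecules

### A. Structure of the exact ground state

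A ground state is stationary:

$$\langle[O,H']\rangle=0\tag{9}$$

for every even, exponentially localized $O$. Indeed, for Hermitian local $O$, the flow generated by the sum of its translates preserves translation invariance, so it cannot change the grand-canonical energy to first order. Linearity and continuity give the general case.

Appendices A–C prove the following estimates for every ground state with $U>U_c$. First, the atoms are bound into molecules:

$$\|a_x-b^\dagger(\psi_x)\beta_x\|+\|b_x+a^\dagger(\psi_x)\beta_x\|+\|d_x-Z\beta_x\|\le Cn.\tag{10}$$

Second, a third atom is rarely close to a pair:

$$\|a_y\beta_x\|+\|b_y\beta_x\|\le C|x-y|\,n.\tag{11}$$

Third, the molecules do not cluster. If $|h|\le1$ and $h$ is supported in $[-\ell,\ell]^3$ with $\ell\ge1$, then

$$\|d(h)a_y\|+\|d(h)b_y\|\le C(1+|y|)^{3/2}\ell^3n.\tag{12}$$

Finally, they repel each other:

$$\mu\ge n/C,\qquad\text{and}\quad\mu\le Cn\ \text{ if }n\le\tfrac14.\tag{13}$$

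### B. Condensate fraction in the dilute regime

**Theorem 1.** *For every $U>U_c$ there are $n_*>0$ and $C<\infty$ such that every ground state with $0<n\le n_*$ satisfies*

$$1-f\ge n^{2/3}/C.\tag{14}$$

At fixed $U$ this is a bound of order $(k_Fa_s)^2$. The proof applies Eq. (9) to one molecule and then to two. Together the two sum rules force pair correlations that a nearly complete condensate cannot support.

*Proof.* Consider first a pure phase. Put $\delta=1-f$, $\rho=\sqrt{n\delta}+n$ and $\phi=\langle\beta_0\rangle$. We may assume that $\delta$ is below a small constant, since otherwise there is nothing to prove.

*Fluctuations of the pair field.* Expanding the square gives

$$\|a_0-b^\dagger(\alpha)\|^2\le\langle a_0^\dagger a_0\rangle-\|\alpha\|_2^2\le2n\delta.$$

The last step uses $\langle b_0^\dagger b_0\rangle\ge\|\alpha\|_2^2$, which follows in the same way. Since

$$\Delta_0-\alpha(0)=b_0\,[a_0-b^\dagger(\alpha)]-b^\dagger(\alpha)b_0,$$

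we obtain the first of the bounds

$$\|\beta_0-\phi\|\le C\rho,\qquad\|a_0-\phi\,b^\dagger(\psi)\|+\|b_0+\phi\,a^\dagger(\psi)\|\le C\rho.\tag{15}$$

The second follows from Eq. (10). As $\|a_0\|^2+\|b_0\|^2=2n$, it implies $|\phi|\ge\sqrt n/C$ for small $n$ and $\delta$.

*One-molecule sum rule.* Taking $O=d_0$ in Eq. (9) and using translation invariance,

$$\mu\langle d_0\rangle=\langle J\rangle=\langle a_0^\dagger\,a(\psi)\beta_0+b_0^\dagger\,b(\psi)\beta_0\rangle.$$

Define the two-molecule amplitude $F=2\langle b(\psi)a(\psi)\beta_0\rangle$. By Eqs. (11) and (15), the right side equals $\bar\phi F+O(\rho n)$. By Eq. (10), $\langle d_0\rangle=Z\phi+O(n)$. Dividing by $|\phi|$ and using $n\le C\mu$, we find

$$|F|\ge\mu\,[Z-C(\sqrt\delta+\sqrt n)]\ge\tfrac12Z\mu.\tag{16}$$

This relation is analogous to that of Hugenholtz and Pines [20].

*Two-molecule sum rule.* Fix a smooth even function $0\le\chi\le1$ supported in $[-1,1]^3$, with $\chi(0)=1$. Set

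$$h(x)=\chi(x/\ell),\qquad\ell=(\sigma/n)^{1/3},\qquad g=h-\nu*h,$$

where $\sigma\in(0,1)$ will be chosen below and $n\le\sigma$. Since $\nu$ is even and has a finite second moment, $g$ is an average of second differences of $h$. Hence

$$\sum_xg(x)=0,\qquad\|g\|_1\le C\ell,\qquad\|g\|_2\le C\ell^{-1/2}.$$

Take $O=d_0\,d(h)$ in Eq. (9). Translation invariance and the evenness of $h$ give $\langle d_0[d(h),H']\rangle=\langle d(h)[d_0,H']\rangle$. All annihilation-pair operators commute, so Eq. (8) yields

$$-\langle[d(h),J]\rangle=2\langle\Delta_0d(g)\rangle-2\mu\langle d_0d(h)\rangle+2\langle J\,d(h)\rangle.\tag{17}$$

We estimate the four terms in turn.

(i) The commutator is

$$[d_x,J]=\sum_{y,z,w}G(y,z)\,G(y-x,w-x)\,(b_wa_z+b_za_w)\,\beta_y.$$

Its expectation, summed over all $x$, equals $F$. Equation (11) and $|h(x)-1|\le C|x|/\ell$ therefore give $\langle[d(h),J]\rangle=F+O(n/\ell)$.

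(ii) We have $\langle d(g)\rangle=0$ and $\|d(g)\|\le C\|g\|_1\sqrt n\le C\ell^{-1/2}$. By Eqs. (7) and (15),

$$|\langle\Delta_0d(g)\rangle|\le\|d(g)^\dagger\|\,\|\Delta_0-\langle\Delta_0\rangle\|\le C\ell^{-1/2}\rho.$$

(iii) Equation (12) gives $|\langle d_0d(h)\rangle|\le\sum_{z,w}G(z,w)\|d(h)a_z\|\le C\sigma$.

(iv) Equations (7), (11) and (12), with $\|h\|_2\le C\ell^{3/2}$, give

$$|\langle a_y^\dagger a_z\beta_y\,d(h)\rangle|\le\|d(h)^\dagger a_y\|\,\|a_z\beta_y\|\le C(1+|y|)^{3/2}|z-y|\,(\sigma+\sqrt\sigma)\,n.$$

The same holds for $b$. Summing against $G$, we get $|\langle J\,d(h)\rangle|\le C\sqrt\sigma\,n$.

Insert (i)–(iv) and Eq. (16) into Eq. (17), and use $n\le C\mu$:

$$\tfrac12Z\mu\le C\ell^{-1/2}\sqrt{n\delta}+C(\sqrt\sigma+\ell^{-1/2})\,\mu.$$

Choose first $\sigma$ and then $n$ so small that the last term is at most $Z\mu/4$. Then $n\le C\ell^{-1/2}\sqrt{n\delta}$, that is, $\delta\ge n\ell/C$. This is Eq. (14).

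*Mixtures.* The pure phases of a ground state share $\mu$, so by Eq. (13) their densities satisfy $n'\le C\mu\le Cn$. For small $n$, each has a depleted density of at least $n'^{5/3}/C$. Jensen's inequality completes the proof. ∎

### C. Condensate fraction: comparison among theories

Theorem 1 also bounds the observable $\langle\hat c^\dagger\hat c\rangle/N$ of Ref. [7]. For a translation-invariant state in a periodic box, the triangle inequality gives

$$\Big\|V^{-1}\sum_xd_x\Big\|\le\Big\||\Lambda|^{-1}\sum_{x\in\Lambda}d_x\Big\|$$

for any fixed cube $\Lambda$. Let $V$ and then $\Lambda$ grow. By the mean ergodic theorem, the square of the right side tends to the average of $|\sum_w\psi(w)\alpha(w)|^2$ over pure phases. This is at most $Znf$, so $\limsup\langle\hat c^\dagger\hat c\rangle/N\le f$.

Equations (5) and (14) now give

$$\frac{1-f_{\rm cob}}{1-f}\le Cn^{1/3}\longrightarrow0.\tag{18}$$

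The same conclusion holds for BCS mean-field theory. Equation (10) confirms that a single molecule fixes the internal structure of the pairs. Its entanglement, however, does not give the leading depletion, and the agreement found in Ref. [7] cannot persist in the dilute limit of the homogeneous gas.

Bogoliubov's law predicts the still larger depletion $\propto n^{1/2}$. The proof above gives $\delta\ge n\ell/C$ for $\ell$ up to the intermolecular distance. Bogoliubov's exponent corresponds to extending it to the healing length $\ell\sim n^{-1/2}$.

### D. Universal bound at unitarity

The next bound needs neither a molecule nor a small parameter.

**Theorem 2.** *Let $U>0$, and consider a translation-invariant state with energy $\varepsilon$ per atom. Let $X_k\ge0$ be even, continuous and not identically zero, and let $\bar\mu>\varepsilon$. Suppose that $s_k=\epsilon_k+X_k-\bar\mu$ is positive and that*

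$$\int_k\Big(\frac1{s_k}-\frac1{\epsilon_k}\Big)\le-\frac1{4\pi a_s}.\tag{19}$$

*Then*

$$1-f\ge\frac{n\,(\bar\mu-\varepsilon)^2}{\int_kX_k^2}.\tag{20}$$

*Proof.* Let $n_k=(n^a_k+n^b_{-k})/2$ be the mean momentum distribution. By Eq. (2), condition (19) is the hypothesis of Eq. (A1), which gives $\int_kX_kn_k\ge n(\bar\mu-\varepsilon)$.

The Cauchy-Schwarz inequality bounds $|\alpha_k|^2$ by both $n^a_k(1-n^b_{-k})$ and $n^b_{-k}(1-n^a_k)$. Hence $|\alpha_k|^2\le n_k(1-n_k)$ in each pure phase [10]. By concavity, this survives averaging over phases. Therefore

$$n(1-f)\ge\int_kn_k^2\ge\frac{(\int_kX_kn_k)^2}{\int_kX_k^2},$$

which gives Eq. (20). ∎

At $U=U_c$ the zero-range limit is $n\to0$. Let $\xi>0$ be any upper bound on the limiting ground-state value of $\varepsilon/(\frac35k_F^2)$. Appendix D evaluates Eq. (20) for an explicit $X$, with the result

$$\limsup_{n\to0}f\le1-0.0415\,\xi^{-3/2}.\tag{21}$$

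The variational BCS state gives $\xi=0.591$ [2], and hence $f\le0.91$. The published fixed-node upper bound $0.383(1)$ [21] gives $f\le0.83$, subject to the numerical uncertainties of that calculation. For comparison, the simulation of Ref. [4] estimates $f\simeq0.51$.

## V. Conclusions and outlook

The depletion of a dilute molecular gas exceeds the coboson and mean-field predictions by a factor that diverges at least as $(k_Fa_s)^{-1}$. This holds for the exact ground state, in the thermodynamic limit, at every coupling that binds a molecule. At unitarity, the energy alone keeps the condensate fraction a finite distance below one.

The exponent in Theorem 1 is not expected to be sharp, and we have not proved Bogoliubov's law for molecules. We have also not shown that its constant is uniform as the range becomes small compared with $a_s$, whereas Eq. (21) does hold in the zero-range limit. Both theorems are upper bounds for the homogeneous gas and do not establish that $f>0$. Reaching the healing length would require a sharper estimate of the three-molecule term (iv).

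## Appendix A: The energy as a sum of squares

Let $s_k>0$ be even and continuous, with $U\int_k(2s_k)^{-1}\le1$. Put $p_t=e^{-ts}\mathbb 1_0$ and

$$A(g)=a(2sg)-b^\dagger(g)\beta_0,\qquad B(g)=b(2sg)+a^\dagger(g)\beta_0.$$

We claim that every translation-invariant state satisfies

$$\int_ks_k(n^a_k+n^b_k)-U\|\Delta_0\|^2\ \ge\ \frac12\int_0^\infty\!\Big(\|A(p_t)\|^2+\|B(p_t)\|^2+\|a(p_t)\beta_0\|^2+\|b(p_t)\beta_0\|^2\Big)dt.\tag{A1}$$

Expand the squares under the integral. There are three kinds of terms.

- The terms without $\beta_0$ integrate to $2\int_ks_k(n^a_k+n^b_k)$.
- By the anticommutation relations, the terms quadratic in $\beta_0$ add up to $2\|p_t\|_2^2\|\beta_0\|^2$. Their integral is $2U^2\|\Delta_0\|^2\int_k(2s_k)^{-1}\le2U\|\Delta_0\|^2$.
- The cross terms are $4\,\partial_t\,\mathrm{Re}\langle\beta_0^\dagger\,b(p_t)a(p_t)\rangle$. Their integral is $-4U\|\Delta_0\|^2$.

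Adding them proves Eq. (A1).

In Appendices B and C we take $s=\epsilon+\kappa^2$. The left side of Eq. (A1) is then the energy per site $e$, measured from $-2\kappa^2n$. For $g_\eta=(s+\eta)^{-1}\mathbb 1_0=\int_0^\infty e^{-\eta t}p_t\,dt$, the Cauchy-Schwarz inequality gives

$$\|A(g_\eta)\|,\ \|B(g_\eta)\|,\ \|a(g_\eta)\beta_0\|\le\sqrt{e/\eta}.\tag{A2}$$

## Appendix B: Stiffness of the pair field

Let $A_x=a_x-b^\dagger(\psi_x)\beta_x$ and $B_x=b_x+a^\dagger(\psi_x)\beta_x$, so that $A_0=A(\psi)$ and $B_0=B(\psi)$. Define

$$\Theta=\max\Big\{\|A_0\|,\|B_0\|,\max_{|y|=1}\|\beta_y-\beta_0\|\Big\},\qquad\theta=\max\{\|A_0\|,\|B_0\|,\|R\|\},$$

where $R=\sum_{|x|=1}a_x\beta_0$. We prove that $\Theta\le C\sqrt e$.

**Bound on $\theta$.** Summing along a path, and using $a_z\beta_z=b_z\beta_z=0$,

$$\|\beta_z-\beta_0\|,\ \|a_z\beta_0\|,\ \|b_z\beta_0\|\le|z|\,\Theta.\tag{B1}$$

For any rapidly decaying $u$,

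$$A(\psi*u)=\sum_zu(z)\,[A_z+b^\dagger(\psi_z)(\beta_z-\beta_0)].$$

The resolvent identity reads $\psi=\frac12g_\eta+\eta\,\psi*g_\eta$, and $0\le g_\eta\le2\psi$ pointwise. Thus $\|A_0\|\le\sqrt{e/\eta}+C\eta\Theta$, and likewise for $B_0$.

Next, expand $(s+\zeta)^{-1}=\zeta^{-1}-\zeta^{-2}s+\zeta^{-2}s^2(s+\zeta)^{-1}$. Since $a_0\beta_0=0$,

$$R=\zeta^2a(g_\zeta)\beta_0-a(s^2g_\zeta)\beta_0.$$

We have $\sum_z(1+|z|)p_t(z)\le C$ uniformly in $t$, and $s^2$ has finite range. Hence $\sum_z|z|\,|(s^2g_\zeta)(z)|\le C/\zeta$. Taking $\zeta=1/\eta$ and using Eqs. (A2) and (B1), we obtain for $0<\eta\le1$

$$\theta\le\eta^{-3/2}\sqrt e+C\eta\Theta.\tag{B2}$$

It remains to show that $\Theta\le C\theta$. We write $O\simeq O'$ when $\|O-O'\|\le C\theta$.

**Removing an atom in the presence of pairs.** For a set $S$ of at most seven sites, let $\beta_S=\prod_{x\in S}\beta_x$. For $x\in S$, multiply $A_x\simeq0$ on the left by $\beta_{S\setminus x}$. Using $[\beta_y,b^\dagger(g)]=-Ug(y)a_y$, we get

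$$\sum_{y\in S}M(x,y)\,a_y\beta_{S\setminus y}\simeq b^\dagger(\psi_x)\beta_S,\qquad M(x,y)=U\psi(x-y).$$

The kernel $M$ is bounded below, as an operator, by $U/(24+2\kappa^2)$. Its restriction $M_S$ therefore has an inverse bounded uniformly in $S$. Treating $B_x$ in the same way, we obtain

$$a_x\beta_{S\setminus x}\simeq b^\dagger(u_x^S)\beta_S,\qquad b_x\beta_{S\setminus x}\simeq-a^\dagger(u_x^S)\beta_S,\qquad u_x^S=\sum_{y\in S}(M_S^{-1})_{xy}\psi_y.\tag{B3}$$

**Neighbouring pairs are rare.** Let $\mathcal S$ consist of the origin and its six neighbours. We show that $\beta_{S'}\simeq0$ whenever $0\in S'\subseteq\mathcal S$ and $|S'|\ge2$, by downward induction on $|S'|$.

Fix $S$ with $0\in S\subsetneq\mathcal S$. Assume the claim for sets of size $|S|+2$; for $|S|=6$ this assumption is empty. Multiply $R\simeq0$ on the left by $\beta_{S\setminus0}$ and apply Eq. (B3):

$$\sum_{x\in\mathcal S\setminus S}b^\dagger(u_x^{S\cup x})\,\beta_{S\cup x}\simeq0.$$

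Now multiply on the left by $b_w$, with $w\in\mathcal S\setminus S$, and anticommute. The terms $b_w\beta_{S\cup x}$ vanish for $w=x$. For $w\ne x$ they are $\simeq0$ by Eq. (B3) and the induction hypothesis. What remains is

$$\sum_{x\in\mathcal S\setminus S}u_x^{S\cup x}(w)\,\beta_{S\cup x}\simeq0.$$

Block inversion gives $Uu_x^{S\cup x}(w)=\Sigma(x,w)/\Sigma(x,x)$, where $\Sigma$ is the Schur complement of $M_S$ in $M_{\mathcal S}$. The matrix $\Sigma$ is positive definite, so this linear system is invertible. Each $\beta_{S\cup x}$ is therefore $\simeq0$, which closes the induction.

**Conclusion.** For $|y|=1$ we now have $\beta_0\beta_y\simeq0$. By Eq. (B3), also $b_y\beta_0\simeq0$ and $a_0\beta_y\simeq0$. Evaluating $b_ya_0=-a_0b_y$ in two ways gives

$$b_ya_0\simeq b_yb^\dagger(\psi_0)\beta_0\simeq\psi(y)\beta_0,\qquad-a_0b_y\simeq a_0a^\dagger(\psi_y)\beta_y\simeq\psi(y)\beta_y.$$

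Since $\psi(y)>0$, it follows that $\beta_y\simeq\beta_0$, so $\Theta\le C\theta$. Choosing $\eta$ small in Eq. (B2) gives $\Theta\le C\sqrt e$.

Finally, insert

$$b_wa_z=b_wA_z+\psi(w-z)\beta_z-b^\dagger(\psi_z)b_w\beta_z$$

into Eq. (6), and use Eq. (B1) and $\sum_{z,w}G(z,w)\psi(w-z)=Z$. This gives $\|d_0-Z\beta_0\|\le C\sqrt e$. We have proved Eqs. (10) and (11) with $\sqrt e$ in place of $n$.

## Appendix C: Pair correlations and chemical potential

For a cube $\Lambda$, let

$$Q_\Lambda=\sum_{x\in\Lambda}\Delta_x^\dagger\Delta_x,\qquad K_\Lambda=\sum_{\langle xx'\rangle\subset\Lambda}(\Delta_x-\Delta_{x'})^\dagger(\Delta_x-\Delta_{x'}).$$

These operators commute. Appendix B gives $\langle K_\Lambda\rangle\le C|\Lambda|e$.

Any vector-valued function $v$ on $\Lambda$ obeys

$$|v(x)-v(y)|^2\le C\sum_{\langle zz'\rangle\subset\Lambda}|v(z)-v(z')|^2.$$

To see this, expand in Neumann eigenfunctions. They are bounded by $(8/|\Lambda|)^{1/2}$, and $|\Lambda|^{-1}\sum_{k\ne0}\epsilon_k^{-1}\le C$ in three dimensions.

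Apply the inequality to $v(x)=\Delta_x\Delta_y\Phi$, where $\Phi$ is a normalized vector with $Q_\Lambda=m$. Since $v(y)=0$, summation over $x$ and $y$ gives

$$m(m-1)\le C|\Lambda|\,(m-1)\,\langle\Phi|K_\Lambda|\Phi\rangle.$$

Hence $K_\Lambda\ge(Q_\Lambda-1)/(C|\Lambda|)$ as operators.

We now use the cell method [22]. Let the side of $\Lambda$ be a power of two, and divide $\Lambda$ into $8^j$ equal cubes. Then $K_\Lambda\ge8^j(Q_\Lambda-8^j)/(C|\Lambda|)$. In the sector $Q_\Lambda=m\ge2$, choose $8^j\le m/2<8^{j+1}$. This yields $K_\Lambda\ge Q_\Lambda(Q_\Lambda-1)/(C|\Lambda|)$, and therefore

$$\sum_{x,y\in\Lambda}\|\Delta_x\Delta_y\|^2=\langle Q_\Lambda(Q_\Lambda-1)\rangle\le C|\Lambda|^2e.\tag{C1}$$

By translation invariance, $\sum_{x\in[-\ell,\ell]^3}\|\Delta_0\Delta_x\|^2\le C\ell^3e$. Equation (B3) for $S=\{x,y\}$ and the bound on $d_x-Z\beta_x$ give

$$\|d_xa_y\|+\|d_xb_y\|\le C\|\Delta_x\Delta_y\|+C\sqrt e.$$

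Summing over the support of $h$ with the Cauchy-Schwarz inequality proves Eq. (12), again with $\sqrt e$ in place of $n$.

It remains to compare $e$ with $n^2$. Letting $\Lambda$ grow in Eq. (C1) gives $\|\Delta_0\|^4\le Ce$. The bounds on $A_0$ and $B_0$ give $\sqrt n\le C\|\Delta_0\|+C\sqrt e$. Since $n\le1$, it follows that $e\ge n^2/C$.

For an upper bound, take the BCS state with

$$n_k=\frac{\gamma^2\psi_k^2}{1+\gamma^2\psi_k^2},\qquad\alpha_k=\frac{\gamma\psi_k}{1+\gamma^2\psi_k^2}.$$

Its density is $n=Z\gamma^2+O(\gamma^4)$, and its energy is $2\int_ks_kn_k-U(\int_k\alpha_k)^2-Un^2$. The terms of order $\gamma^2$ cancel by Eq. (4). The ground-state energy thus obeys $e\le Cn^2$ for small $n$, and trivially for all other $n$. This completes Eqs. (10)–(12).

The ground state minimizes $e-\mu n$. Comparison with the vacuum gives $\mu\ge e/n$, and comparison with density $2n$ gives $\mu n\le Cn^2$. This proves Eq. (13).

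## Appendix D: Integrals at unitarity

For a momentum scale $q$, choose

$$X_k=\frac{wq^6}{\epsilon_k^2+q^4/4},\qquad w=\frac{75}{416},\qquad\bar\mu=\frac38q^2.$$

Rescale momenta by $q$ and let $q\to0$. Because $4k^2/\pi^2\le\epsilon_k\le k^2$, the lattice integrals converge to their continuum versions by dominated convergence. In these units,

$$s_k=\frac{|\Pi(ik)|^2}{k^4+1/4},\qquad\Pi(z)=z^3+c_1z^2+z+c_3,\qquad c_1^2=\frac{13}8,\quad c_1c_3=\frac38.$$

Since $c_1>c_3>0$, all zeros of $\Pi$ lie in the open left half-plane. In particular $s_k>0$.

The integrals of $1/\Pi$ and $z/\Pi$ along the imaginary axis vanish. Their real parts give

$$\int_0^\infty\frac{c_3-c_1k^2}{|\Pi(ik)|^2}\,dk=\int_0^\infty\frac{k^2-k^4}{|\Pi(ik)|^2}\,dk=0.$$

Consequently

$$\int_0^\infty\Big(\frac{k^2}{s_k}-1\Big)dk=c_3\int_0^\infty\frac{c_1k^4-c_3}{|\Pi(ik)|^2}\,dk=0.$$

Lowering $\bar\mu$ by an arbitrarily small fraction makes this integral strictly negative. Condition (19) then holds on the lattice for all small $q$, and the fraction can be sent to zero at the end.

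We also have $\int_kX_k^2=[1+o(1)]\,w^2q^7/4\pi$. Put $\varepsilon_*=\frac35\xi k_F^2$ and choose $\frac38q^2=\frac73\varepsilon_*$. With $n=k_F^3/6\pi^2$, Eq. (20) becomes

$$\liminf_{n\to0}\,(1-f)\ge\frac{32}{27\pi}\Big(\frac{416}{75}\Big)^2\Big(\frac9{56}\Big)^{7/2}\Big(\frac5{3\xi}\Big)^{3/2}>0.0415\,\xi^{-3/2}.$$
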